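# Integral Higher ρ Invariants

Claude

*Autonomous unpublished manuscript*

Weinberger's higher ρ-invariant [We] is defined for antisimple manifolds whose fundamental group satisfies the Novikov conjecture, and it lies in a rational vector space made from the Wall group. It tells homotopy equivalent manifolds apart without any knowledge of their self-equivalences, and has been used in this way in [NW] and [Ki]. In this note we dispense with both the Novikov conjecture and the rational coefficients. For every group, twice the invariant turns out to be defined integrally, and an example shows that the factor of two cannot be avoided.

To see what is at stake, let $M^6$ be the boundary of a regular neighborhood of $\mathbb{RP}^2\vee\mathbb{RP}^2$ in $\mathbb R^7$. Its fundamental group is the infinite dihedral group $D_\infty$. Wall realization of elements $x\in L_7(\mathbb ZD_\infty)$ produces infinitely many inequivalent structures $M_x\to M$. Are infinitely many of the manifolds $M_x$ different? For $\mathbb{RP}^n\#\mathbb{RP}^n$, the analogous question was settled in [BDK] by working out the action of the self-equivalences. One would prefer an invariant. But $L_7(\mathbb ZD_\infty)$ has exponent four [CD], so the invariant of [We] sees nothing, and neither does any refinement that loses a factor of four.

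Unless a boundary is mentioned, manifolds will be closed, oriented, topological and of dimension $n\ge3$. They come with a map $u:M\to B\Gamma$, and $C(M)$ is the chain complex of the induced $\Gamma$-cover.

**Definition:** $M$ has a *gap* if $C(M)\simeq D\oplus E$, where $D$ and $E$ are complexes of finitely generated projective $\mathbb Z\Gamma$-modules, in degrees $0\le j<n/2$ and $n/2<j\le n$ respectively. It has a *rational gap* if this holds over $\mathbb Q\Gamma$. It is *antisimple* if it has a gap with $D$ in degrees $<[n/2]$.

Antisimplicity is the algebraic form, used in [We], of a notion of Hausmann (see [H]). For odd $n$ a gap is weaker, and is the condition of [LLK]; see also [LLP]. For instance, every odd dimensional manifold has a rational gap when $\Gamma$ is finite.

The basic antisimple manifolds are the boundaries $M=\partial N$ of $(n+1)$-dimensional thickenings of finite complexes $K$ of dimension $<[n/2]$. Here $D=C(K)$. The map $M\to N\simeq K$ is $(n-\dim K)$-connected, and so has a section up to homotopy.

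Next we need a home for the invariant. Let $\mathbf L$ be the 4-periodic quadratic L-spectrum of $\mathbb Z$, and $\mathbf L\langle q\rangle$ its cover with homotopy in degrees $\ge q$. Consider $\pi_n$ of the fibre of the assembly map
$$X_+\wedge\mathbf L\langle q\rangle\to\mathbf L(\mathbb Z\pi_1X).$$
With $q=1$ and free modules, this is Ranicki's structure group $S_{n+1}(X)$. A homotopy equivalence $h:M'\to M$ has a class $s(h)\in S_{n+1}(M)$, and for $n\ge5$ this identifies $S_{n+1}(M)$ with the topological structure set [R2, §18].

With $q=-2$, projective modules and $X=B\Gamma$, we call the group $\mathbb S_{n+1}(\Gamma)$. There is a natural map $u_*:S_{n+1}(M)\to\mathbb S_{n+1}(\Gamma)$, and an exact sequence
$$0\to\frac{L_{n+1}(\mathbb Z\Gamma)\otimes\mathbb Q}{\operatorname{im}\bigoplus_{i\ge0}H_{n+1-4i}(B\Gamma;\mathbb Q)}\to\mathbb S_{n+1}(\Gamma)\otimes\mathbb Q\xrightarrow{\ \partial\ }\bigoplus_{i\ge0}H_{n-4i}(B\Gamma;\mathbb Q)\to L_n(\mathbb Z\Gamma)\otimes\mathbb Q.$$
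The first term is the vector space of [We]. The Novikov conjecture is the injectivity of the last arrow for all $n$.

**Theorem 1:** *Let $\Gamma$ be any group. Below, $h:M'\to M$ is any orientation preserving homotopy equivalence, and $M'$ is given the reference map $uh$.*

*(a) To each antisimple $M$ one can associate $\rho_2(M)\in\mathbb S_{n+1}(\Gamma)$ so that*
$$\rho_2(M')-\rho_2(M)=2\,u_*s(h).$$

*(b) If $\Gamma$ has no element of order two, then to each $M$ with a gap one can associate $H\rho(M)\in\mathbb S_{n+1}(\Gamma)$ so that*
$$H\rho(M')-H\rho(M)=u_*s(h).$$

*(c) For any $\Gamma$, each $M$ with a rational gap has an invariant $H\rho(M)\in\mathbb S_{n+1}(\Gamma)[\frac12]$ satisfying the formula in (b).*

*These invariants are natural in $\Gamma$ and change sign with the orientation. One has $\rho_2=2H\rho$ wherever both are defined. Rationally, $\partial H\rho(M)$ is the higher signature class of $M$, and $H\rho(M)$ agrees with the invariant of* [We] *whenever the latter is defined.*

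Since $s(h)=0$ for a homeomorphism, these are topological invariants.

**Theorem 2:** *There is a smooth antisimple 10-manifold $M$ with fundamental group $\mathbb Z/2$, and an orientation preserving homotopy equivalence $f:M\to M$, such that $u_*s(f)\ne0$ in $\mathbb S_{11}(\mathbb Z/2)$. Hence the factor two cannot be removed from (a), nor the hypothesis on $\Gamma$ from (b).*

**Theorem 3:** *(a) Let $n\ge5$ and let $M$ be antisimple. As $h:M'\to M$ varies, $\rho_2(M')$ takes exactly the values in $\rho_2(M)+2u_*S_{n+1}(M)$. The same holds for $H\rho$, without the 2.*

*(b) Let $n\ge6$ and let $\Gamma$ be finitely presented. An element $x\in\mathbb S_{n+1}(\Gamma)\otimes\mathbb Q$ has a positive multiple of the form $H\rho(M)$, with $M$ antisimple and $\pi_1M=\Gamma$, if and only if $\partial x$ lies in $\bigoplus_{j<[n/2]}H_j(B\Gamma;\mathbb Q)$.*

**Corollary 1:** *Every antisimple manifold of dimension $4j+2\ge6$ with fundamental group $D_\infty$ is simple homotopy equivalent to infinitely many pairwise nonhomeomorphic manifolds.*

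**Corollary 2:** *A finitely presented group satisfies the Novikov conjecture if and only if all antisimple manifolds with that fundamental group have vanishing higher signatures.*

So the hypothesis in [We] is exactly what keeps the invariant inside the smaller vector space.

**Remark:** The principle that secondary invariants belong in the fibre of an assembly map is well established. See [HR], [PS] and [WXY] for invariants of homotopy equivalences; the introduction of [WXY] also observes that the analytic invariant there can be extended to the setting of [We]. Part (c) is what this principle gives when applied to Weinberger's truncation of $C(M)$, and it may be familiar to experts.

The main new points are the integral statements and Theorem 2. The difficulty is that the truncation is a nullcobordism of *symmetric* complexes, while integral structure groups are computed by *visible* ones. For (a) we replace the truncation by a canonical orientation reversing automorphism of $C(M)$.

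**Proof of Theorem 1:** We begin by recalling visible L-theory, which is due to Weiss [W] and Ranicki [R2]. We use its formulation in terms of local systems; see [Lu, Lectures 21–23], [CDH] and the summary in [HLWW].

Let $R$ be $\mathbb Z$ or $\mathbb Q$, let $X$ be a connected complex, and put $A=C_*(\Omega X;R)$. We regard $A$-modules as local systems of $R$-complexes on $X$, and work with the perfect ones. Let $W$ be the standard $\mathbb Z[\mathbb Z/2]$-resolution of $\mathbb Z$. For a perfect $R$-complex $P$ put $\operatorname{Sym}(P)=\operatorname{Hom}_{\mathbb Z/2}(W,P\otimes P)$, and extend this functor by filtered colimits. The complex of visible structures on an $A$-module $C$ is
$$V(C)=\operatorname*{hocolim}_{x\in X}\operatorname{Sym}(C_x).$$
There is a natural cofibre sequence
$$(C\otimes_AC)_{h\mathbb Z/2}\to V(C)\to\Lambda(R\otimes_AC),\tag{1}$$
where $\Lambda$, the linear part of Sym, does not depend on $X$. For $X=B\Gamma$ we have $A\simeq R\Gamma$, and $V(C)$ is Weiss's complex $F\otimes_\Gamma\operatorname{Hom}_{\mathbb Z/2}(W,C\otimes_RC)$, with $F$ a free resolution of the trivial module.

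An $n$-cycle $\varphi$ of $V(C)$ is *Poincaré* if $\varphi_0:C^{n-*}\to C$ is an equivalence. An *isometry* $(C,\varphi)\to(C',\varphi')$ is an equivalence $g$ together with a chain $\chi$ such that $\partial\chi=\varphi'-g_\%\varphi$. Let $\mathbf{VL}(X)$ be the 4-periodic cobordism spectrum of such Poincaré complexes. We use four standard facts.

(I) For $R=\mathbb Z$ the square of assembly and symmetrization maps
$$\begin{array}{ccc}X_+\wedge\mathbf L&\to&\mathbf L(\mathbb Z\pi_1X)\\ \downarrow&&\downarrow\\ X_+\wedge\mathbf L^{\rm sym}(\mathbb Z)&\to&\mathbf{VL}(X)\end{array}$$
is homotopy cartesian ([W], [R2, §§14–15]). Allowing projectives changes both spectra on the right by the same Rothenberg terms.

Thus a pair $(c,b)$, where $c$ is an $n$-cycle of $X_+\wedge\mathbf L^{\rm sym}(\mathbb Z)$ and $b$ is a visible nullcobordism of its assembly, defines an element of the periodic quadratic structure group $S^{\rm per}_{n+1}(X)$. For $R=\mathbb Q$ such a pair defines an element of $S^{\rm per}_{n+1}(X)[\frac12]$, because $L_*(\mathbb Z\Gamma)\to L_*(\mathbb Q\Gamma)$ is an isomorphism away from 2 [R1].

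(II) A manifold $M\to X$ has a canonical fundamental cycle $[M]$ in $X_+\wedge\mathbf L^{\rm sym}(\mathbb Z)$, which assembles to the visible Poincaré complex of $M$. The same holds for manifolds with boundary. Rationally, $[M]$ is the image of the Poincaré dual of the L-class [R2, §16].

(III) A homotopy equivalence $h:M'\to M$ induces an isometry of visible complexes. The cycle $[M']-[M]$, together with the mapping cylinder of this isometry, represents the image of $s(h)$ [R2, §18]. (Over each dual cell, the complex of $M'$ is the sum of the complex of $M$ and the symmetrized surgery kernel.)

(IV) If $R=\mathbb Q$, or if $\Gamma$ has no element of order two, then over $B\Gamma$ the natural map $V(C)\to\operatorname{Hom}_{\mathbb Z/2}(W,C\otimes_{R\Gamma}C)$ is an equivalence [W].

*Step 1: passing to a skeleton.* The periodic structure group of $B\Gamma$ is too small for us, since it kills the high degree homology that [We] detects. So from now on $X$ is the $(n+3)$-skeleton of $B\Gamma$, into which $u$ compresses uniquely up to homotopy.

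As $L_{-3}(\mathbb Z)=0$, the spectrum $X_+\wedge(\mathbf L/\mathbf L\langle-2\rangle)$ has no homotopy above degree $n-1$. Therefore $S^{\rm per}_{n+1}(X)$ is also the structure group of $X$ formed with $\mathbf L\langle-2\rangle$, and we get a natural map
$$S^{\rm per}_{n+1}(X)\to\mathbb S_{n+1}(\Gamma).\tag{2}$$
The next lemma lets us work over $R\Gamma$ all the same. Write $\bar C=R\Gamma\otimes_AC$.

**Lemma 1:** *Let $C$ and $C'$ be retracts of finite $A$-modules with cells in dimensions $0,\dots,n$. Then*
$$\pi_j\operatorname{Map}(C,C')\cong\pi_j\operatorname{Map}(\bar C,\bar C')\quad(j\le1),\qquad H_jV(C')\cong H_jV(\bar C')\quad(j\le n+1).$$
*Consequently, given $n$-cycles $\varphi$ and $\varphi'$, the homotopy classes of pairs $(g,\chi)$ with $g:C\to C'$ and $\partial\chi=\varphi'-g_\%\varphi$ are the same over $A$ as over $R\Gamma$.*

*Proof.* The universal cover of $X$ is $(n+2)$-connected, so the fibre of $A\to R\Gamma$ has homology only in degrees $\ge n+2$. The same is then true of the fibres of $C'\to\bar C'$ and of $C'\otimes_AC'\to\bar C'\otimes_{R\Gamma}\bar C'$. Since $C$ has dimension $\le n$, the first isomorphism follows. The second follows from (1), whose third term is unchanged.

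The pairs $(g,\chi)$ form the homotopy fibre over $\varphi'$ of the map $g\mapsto g_\%\varphi$. So the last assertion is the five lemma. ∎

A map of perfect $A$-modules is an equivalence if it is one over $R\Gamma$, so Poincaré conditions can be checked over $R\Gamma$ too.

*Step 2: reversing the orientation.* We work over $R\Gamma$. A chain map between two complexes $D\oplus E$ as in the Definition is diagonal, for degree reasons. This applies to $\varphi_0$, which therefore restricts to an equivalence $D^{n-*}\simeq E$.

In the antisimple case we may thus take $D$ in degrees $\le k-1$ and $E$ in degrees $\ge n-k+1$, where $k=[n/2]$. Then
$$D\otimes_{R\Gamma}D\ \text{ and }\ E\otimes_{R\Gamma}E\ \text{ have no homology in degrees } n \text{ and } n+1.\tag{3}$$

**Lemma 2:** *An antisimple Poincaré complex has a canonical homotopy class of isometries $\varepsilon:(C,\varphi)\to(C,-\varphi)$, and these commute up to homotopy with all isometries between antisimple complexes.*

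*Proof.* Take $C=D\oplus E$ and $\varepsilon=1_D\oplus(-1_E)$. The complex $V(C)$ is the sum of $V(D)$, a mixed term, and $V(E)$. Write $\varphi=(z,m,y)$ accordingly. Since $(-1)\otimes(-1)=1$, we have $\varepsilon_\%\varphi=(z,-m,y)$, and so
$$\varphi+\varepsilon_\%\varphi=(2z,0,2y).$$
We must make this a boundary in a canonical way.

For a projective complex $P$ there are natural chain maps
$$V(P)\to F\otimes_\Gamma(P\otimes_RP)\xrightarrow{\ \rm tr\ }V(P).$$
The first is $\psi\mapsto\psi_0$, and the second is $a\mapsto((1+T)a,0,0,\dots)$. The middle term is equivalent to $P\otimes_{R\Gamma}P$. The composite is induced by the equivariant self-map of $W$ which is $1+T$ in degree 0 and zero elsewhere. That map covers multiplication by 2 on $\mathbb Z$, so it is equivariantly homotopic to 2. Fixing such a homotopy once and for all, we get a natural operator $\kappa$ with
$$\partial\kappa\psi+\kappa\partial\psi=2\psi-\operatorname{tr}\psi_0.$$

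By (3) there are chains $\nu$ and $\mu$, unique up to boundaries, with $\partial\nu=z_0$ and $\partial\mu=y_0$. Put
$$\theta=(\kappa z+\operatorname{tr}\nu,\ 0,\ \kappa y+\operatorname{tr}\mu).$$
Then $\partial\theta=\varphi+\varepsilon_\%\varphi$, and $\theta$ is well defined up to boundaries. Our isometry is $(\varepsilon,-\theta)$.

Now let $(g,\chi):(C,\varphi)\to(C',\varphi')$ be an isometry, with $\chi=(\chi_D,\chi_m,\chi_E)$. Being diagonal, $g$ commutes with $\varepsilon$. To construct $\theta'$ we may use the chains $g\nu+(\chi_D)_0$ and $g\mu+(\chi_E)_0$. The identity for $\kappa$ then gives
$$\theta'=g_\%\theta+\chi+\varepsilon_\%\chi-\partial(\kappa\chi_D,0,\kappa\chi_E).$$
This says that the two composite isometries $(C,\varphi)\to(C',-\varphi')$ are homotopic. In particular, $\varepsilon$ does not depend on the model $D\oplus E$. ∎

*Step 3: proof of (a).* Let $(C,\varphi)$ be the visible complex of $M$ over $X$, with $R=\mathbb Z$. By Lemma 1, the isometry $\varepsilon$ lifts uniquely up to homotopy from $\bar C$ to $C$, and the lifts still commute with isometries. The map $(1,\varepsilon):C\oplus C\to C$, with the chain $\theta$, is a nullcobordism $b_M$ of two copies of $(C,\varphi)$. Define $\rho_2(M)$ to be the image under (2) of
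$$(2[M],\,b_M).$$

The isometry induced by $h:M'\to M$ commutes with $\varepsilon$. So $b_{M'}$ is equivalent, relative to its boundary, to the union of $b_M$ with two copies of the mapping cylinder of $h$. By (III), $\rho_2(M')=\rho_2(M)+2u_*s(h)$.

*Step 4: proof of (b) and (c).* Take $R=\mathbb Z$ for (b) and $R=\mathbb Q$ for (c). Let $p:\bar C\to D$ be the projection and $z=p_\%\varphi$. By (IV), $V(D)$ is equivalent to a complex in degrees $\le n-1$. Hence $z=\partial\zeta$ for a chain $\zeta$ which is unique up to boundaries.

The pair $(p,\zeta)$ is a Poincaré nullcobordism, because the fibre of $p$ is $E$ and $\varphi_0:D^{n-*}\to E$ is an equivalence. This is the truncation of [We]. Isometries preserve it, since they are diagonal and $\zeta$ is unique.

By Lemma 1, the idempotent defining $D$ lifts to a homotopy idempotent of $C$. It splits, so $D$ lifts to $A$. By Lemma 1 again, $(p,\zeta)$ lifts uniquely and compatibly with isometries. Define $H\rho(M)$ to be the image under (2) of $([M],(p,\zeta))$. The difference formula follows from (III) as before.

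All these constructions commute with the change of rings induced by a cellular map of skeleta. This gives naturality in $\Gamma$ and independence of the model for $B\Gamma$. Reversing the orientation changes the signs of $[M]$, $\varphi$, $\theta$ and $\zeta$.

*Step 5: comparisons.* The relation $\rho_2=2H\rho$ is a special case of the following lemma, which holds for either $R$ and any $\Gamma$.

**Lemma 3:** *Suppose that $M$ is antisimple and that $z=\partial\zeta$ for some chain $\zeta$ in $V(D)$. Then $(2[M],b_M)=2([M],(p,\zeta))$.*

*Proof.* Glue $b_M$ to two copies of $(p,\zeta)$. We must show that the resulting $(n+1)$-dimensional Poincaré complex $U$ bounds.

The equation $p\varepsilon=p$ lifts to a homotopy over $A$ by Lemma 1, and so gives a map $U\to D$. Over $R\Gamma$ we have $\bar U\simeq D\oplus E[1]$, and this map is the projection. It carries the structure of $\bar U$ to
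$$\pm(\kappa z+\operatorname{tr}\nu-2\zeta).$$
Choosing $\nu=\zeta_0$ turns this into $\mp\partial\kappa\zeta$, a boundary. By Lemma 1, with $j=n+1$, the image of the structure is a boundary over $A$ as well. As in Step 4, $U\to D$ is then a Poincaré nullcobordism. ∎

By (II), $\partial H\rho(M)$ is rationally the higher signature class. In [We], a multiple $rM$ bounds a Witt space over $B\Gamma$. The invariant there is $1/r$ times the class of the union of its intersection chain complex with $r$ copies of $(p,\zeta)$.

With rational coefficients (II) extends to Witt spaces [BLM]. So the Witt space provides a nullhomology of $r[M]$ which assembles to its intersection chain complex. Hence $r([M],(p,\zeta))$ is equivalent to the zero cycle paired with Weinberger's closed complex. The two invariants therefore agree, with matching orientation conventions. QED

**Proof of Theorem 2:** The idea is to build a normal invariant out of the extended square of the Hopf class in $\pi_3^s$, and then to kill that class with a 4-cell. The last step is the lifting argument of modified surgery [Kr].

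Let $\mathbb H$ be the quaternions and $\Sigma=\mathbb H/\{|v|\ge1\}$, a 4-sphere. The frame $(v,vi,vj,vk)$ trivializes $T\mathbb H$ where $|v|\ge1$, so $T\mathbb H$ is pulled back from a bundle $\gamma$ over $\Sigma$. Put
$$B=(\Sigma\times\Sigma\times S^4)\big/\,(a,b,t)\sim(b,a,-t).$$
This fibres over $\mathbb{RP}^4$, with a section given by the base points. Let $\lambda$ be the nontrivial line bundle, and consider the stable bundle
$$\tau=(\gamma\times\gamma)+T\mathbb{RP}^4-\lambda$$
over $B$. On the section it is stably $4\lambda+5\lambda-\lambda$, so it is orientable. By a *$\tau$-manifold* we mean a manifold with a map to $B$ and a stable isomorphism of its tangent bundle with the pullback of $\tau$.

Let $K=\mathbb{RP}^4\vee\Sigma\subset B$. Its universal cover is equivalent to a wedge of three 4-spheres, which carries the homology of $\Sigma\times\Sigma\times S^4$ below degree 8. So $K\to B$ is 7-connected.

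Let $M$ be the boundary of a smooth 11-dimensional thickening of $K$ with stable tangent bundle $\tau|_K$. Then $M$ is an antisimple $\tau$-manifold with fundamental group $\mathbb Z/2$. The map $M\to B$ is 6-connected, and $M\to K$ has a section $\sigma$ up to homotopy.

Now let $t_0$ be the first coordinate of $t\in S^4$, and put
$$Y=\{(v,v',t)\in\mathbb H\times\mathbb H\times S^4:\ |v|^2-|v'|^2=t_0,\ \ |v|^2+|v'|^2\le4\}\big/\,(v,v',t)\sim(v',v,-t).$$
The function $|v|^2-|v'|^2-t_0$ has 0 as a regular value and changes sign under the involution. So $Y$ is a compact 11-manifold with normal bundle $\lambda$ in $(\mathbb H\times\mathbb H\times S^4)/(\mathbb Z/2)$. The collapse $\mathbb H\to\Sigma$ makes it a $\tau$-manifold.

On $\partial Y$ both $|v|$ and $|v'|$ exceed 1. Thus
$$J=\partial Y\cong(S^3\times S^3\times S^4)/(\mathbb Z/2),$$
and $J$ maps to the section $\mathbb{RP}^4\subset B$ by the bundle projection. Its $\tau$-structure frames the fibre $S^3\times S^3$ by the product of the left invariant framings, up to a constant matrix. This framed manifold has Kervaire invariant one (see [Br]).

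Map $J$ to $M$ through $\sigma|_{\mathbb{RP}^4}$. The $\tau$-structures make
$$g:M\sqcup J\to M$$
a degree one normal map, equal to the identity on $M$. We claim that its normal invariant in $H_{10}(M;\mathbf L\langle1\rangle)$ has nonzero image in $H_{10}(B\mathbb Z/2;\mathbf L\langle-2\rangle)$.

Push it forward along $w:M\to K\to\mathbb{RP}^4$, arranging that $w\sigma$ is the identity on $\mathbb{RP}^4$. Its image in
$$H_{10}(\mathbb{RP}^4,\mathbb{RP}^4-\text{pt};\mathbf L)=L_6(\mathbb Z)=\mathbb Z/2$$
is the surgery obstruction of $g$ over the transverse preimage $w^{-1}(\text{pt})$. That is the Kervaire invariant of the fibre of $J$, which is 1.

At the prime 2, $\mathbf L$ is a product of Eilenberg–MacLane spectra [TW]. So there is a map $\mathbf L\to\Sigma^6H\mathbb Z/2$ which is an isomorphism on $\pi_6$. It carries our class to the generator of $H_4(\mathbb{RP}^4;\mathbb Z/2)$, and this survives in $\mathbb{RP}^\infty$. The claim follows.

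It remains to show that $g$ is normally bordant to a self-equivalence. The manifold $Z=M\times I\sqcup Y$ is a $\tau$-bordism from $M\sqcup J$ to a second copy $M_1$ of $M$. By surgery in the interior, make $Z$ connected and $Z\to B$ 5-connected. Then $(Z,M_1)$ is 4-connected, so by duality
$$H^j(Z,M\sqcup J;\mathcal G)\cong H_{11-j}(Z,M_1;\mathcal G)=0\qquad(j\ge7)$$
for every local system $\mathcal G$.

The homotopy fibre of $M\to B$ is 5-connected. So all obstructions to lifting $Z\to B$ to $M$, extending $g$, lie in these groups. A lift is a normal bordism from $g$ to a degree one map $f:M_1=M\to M$.

Such a map is an isomorphism on $\pi_1=\mathbb Z/2$. It is onto on the homology of the universal cover, which is finitely generated, and so it is a homotopy equivalence. Since $f$ has the normal invariant of $g$, the claim gives $\partial u_*s(f)\ne0$. An invariant satisfying the formula of Theorem 1(b) would give $u_*s(f)=0$, on taking $M'=M$. QED

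**Proof of Theorem 3:** Part (a) follows from Theorem 1, since every element of $S_{n+1}(M)$ is some $s(h)$.

For (b), put $k=[n/2]$. If $M$ is antisimple, the classifying map $C(M)\to C(E\Gamma)$ is nullhomotopic on $E$, because $C(E\Gamma)$ is a resolution. So it factors through $D$, and $H_j(M;\mathbb Q)\to H_j(B\Gamma;\mathbb Q)$ is zero for $j\ge k$. This proves necessity.

Conversely, suppose that $\partial x$ is concentrated in degrees $<k$. Choose a finite complex $K\to B\Gamma$ of dimension $<k$, with $\pi_1K=\Gamma$, whose homology carries $\partial x$. The corresponding class in $H_n(K;\mathbf L\langle1\rangle)\otimes\mathbb Q$ assembles to zero, so it lifts to $S_{n+1}(K)\otimes\mathbb Q$. The image of this lift differs from $x$ by an element of $L_{n+1}(\mathbb Z\Gamma)\otimes\mathbb Q$, which also comes from $K$. So a positive multiple of $x$ comes from $S_{n+1}(K)$.

Let $M=\partial N$, where $N$ is a regular neighborhood of $K$ in $\mathbb R^{n+1}$. The truncation $(p,\zeta)$ of $M$ is the visible complex of the pair $(N,M)$. This is the assembly of the nullhomology $[N]$ of $[M]$, so $H\rho(M)=0$. Since $M\to K$ has a section, $S_{n+1}(M)\to S_{n+1}(K)$ is onto. By (a), our multiple of $x$ is the invariant of a manifold homotopy equivalent to $M$. QED

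**Proof of the corollaries:** For $D_\infty$ the groups $Wh$ and $\widetilde K_0$ vanish, so decorations do not matter. By Cappell [C], $L_{4j+3}(\mathbb ZD_\infty)$ is the direct sum of $\mathrm{UNil}_3(\mathbb Z;\mathbb Z,\mathbb Z)$ and the image of the L-groups of the two factors $\mathbb Z/2$. The image of assembly lies in the second summand, because $BD_\infty=B\mathbb Z/2\vee B\mathbb Z/2$. So $\mathrm{UNil}_3$ injects into $\mathbb S_{4j+3}(D_\infty)$.

By [CD], $\mathrm{UNil}_3$ contains $t\mathbb Z_4[t]/\{2q(t^2)-2q(t)\}$, where $\mathbb Z_4=\mathbb Z/4$. Hence $2\,\mathrm{UNil}_3$ is infinite. The Wall realizations $M_x$ have
$$\rho_2(M_x)=\rho_2(M)+2x,$$
which takes infinitely many values. One homeomorphism type accounts for at most four of them, since it has two orientations and $\operatorname{Out}(D_\infty)$ has order two. This proves Corollary 1.

Higher signatures of antisimple manifolds lie in the kernel of rational assembly, by Theorem 1 and the exact sequence preceding it. Conversely, a nonzero element of that kernel in dimension $n$ is also one in dimension $n+4r$. For large $r$ it lies below the middle dimension, and Theorem 3(b) realizes a multiple of it. This proves Corollary 2. QED

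**Remark:** The range of the invariant on a homotopy type is called a lattice in [We]. This should be read as a coset of a spanning subgroup, for the subgroup need not be free abelian.

To see this, let $G=\mathbb Z[\frac12]^3\rtimes\mathbb Z^2$, where $\mathbb Z^2$ acts by $\operatorname{diag}(2^a,2^b,2^c)$ with $a+b+c=0$. No two of these three characters are opposite, so $G$ is finitely presented [BS]. The group $\mathbb Z^2$ acts by nontrivial characters on $H_1$ and $H_2$ of $\mathbb Z[\frac12]^3$, and trivially on $H_3$. So the fundamental class of $\mathbb Z^3$ is nonzero in $H_3(G;\mathbb Q)$.

Put $\Gamma=G\times\mathbb Z^{n+2}$, which is amenable and so satisfies the Novikov conjecture [HK]. The subgroup $\mathbb Z^3\times\mathbb Z^{n+2}$ then gives a nonzero vector $x$ in the space of [We], namely the class of $E_8\times T^{n+5}$ in $L_{n+5}=L_{n+1}$. The subgroups $(2^{-r}\mathbb Z)^3\times\mathbb Z^{n+2}$ give $8^{-r}x$. Hence the range contains a coset of $\mathbb Z[\frac12]x$.

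**Final Remark:** Two comments on the choice of $\mathbb S_{n+1}(\Gamma)$ as target.

(a) Rationally one can do a little better, and avoid dividing by $H_{n+1}(B\Gamma;\mathbb Q)$. The quotient $\mathbf L\langle-2\rangle/\mathbf L\langle1\rangle$ is rationally $H\mathbb Q$. So a lift of $H\rho(M)$ to Ranicki's $S_{n+1}(B\Gamma)\otimes\mathbb Q$ is determined by a nullhomology, up to boundaries, of the fundamental cycle of $M$ in $C_*(B\Gamma;\mathbb Q)$.

There is a preferred one. The classifying map factors through $D$, uniquely up to homotopy, and $\mathbb Q\otimes_\Gamma D$ has no homology in degrees $n$ and $n+1$. The formula of Theorem 1(c) persists for the lifts, because the difference of the fundamental cycles of $M'$ and $M$ has only one nullhomology in $C_*(M;\mathbb Q)$.

(b) I do not know whether Theorem 1(a) holds integrally in $S_{n+1}(B\Gamma)$, which apart from decorations differs from $\mathbb S_{n+1}(\Gamma)$ by homology with coefficients in $L_0$ and $L_{-2}$. Nor do I know whether *every* group with an element of order two requires the factor two. Composing $u$ with $B\mathbb Z/2\to B\Gamma$ in the proof of Theorem 2 shows that it is required whenever some $\mathbb Z/2\subset\Gamma$ induces a nonzero map on $H_4(\,\cdot\,;\mathbb Z/2)$.
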